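\documentclass[10pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Threshold solutions without modulation analysis]{Threshold solutions for the energy-critical inhomogeneous NLS without modulation analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Liu, Yang and Zhang, of the solutions of the focusing energy-critical inhomogeneous Schr\"odinger equation at the ground state energy in dimensions $d=3,4,5$. By the sharp Hardy--Sobolev inequality, a threshold solution minimizes the energy up to the square of its kinetic energy defect. We deduce that this defect controls both the $\dot H^{-1}$ norm of $\partial_tu$ and the error in the localized virial identity. These two bounds replace the modulation analysis. The proof uses no nondegeneracy of the ground state, no high-order approximate solutions and no profile decomposition, and it yields scattering below the ground state along the way.
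\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the focusing energy-critical inhomogeneous nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
\begin{cases}
i\partial_tu+\Delta u+|x|^{-b}|u|^\alpha u=0,\qquad (t,x)\in\R\times\R^d,\\
u|_{t=0}=u_0\in\dot H^1(\R^d),
\end{cases}
\end{equation}
with $\alpha=\frac{4-2b}{d-2}$ and
\begin{equation}\label{range}
3\le d\le5,\qquad 0<b<\min\Big\{\frac4d,\frac{6-d}2\Big\}.
\end{equation}
Coefficients such as $|x|^{-b}$ model a medium whose nonlinear response varies in space; see \cite{GS}. The energy
\[
E(u)=\int_{\R^d}\frac12|\nabla u|^2-\frac1{\alpha+2}|x|^{-b}|u|^{\alpha+2}\,dx
\]
is conserved, and it is invariant under the scaling $u\mapsto\ell^{\frac{d-2}2}u(\ell^2t,\ell x)$ of the equation.

For the local theory we refer to \cite{AT,GM,GX}. Solutions with small data \emph{scatter}, meaning that $e^{-it\Delta}u(t)$ converges in $\dot H^1$ as $t\to\pm\infty$. The stationary solution
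\[
W(x)=\Big(1+\frac{|x|^{2-b}}{(d-2)(d-b)}\Big)^{-\frac{d-2}{2-b}},
\]
called the ground state, does not scatter. It marks the threshold: every solution with $E(u_0)<E(W)$ and $\|\nabla u_0\|_{L^2}<\|\nabla W\|_{L^2}$ scatters. This was proved in increasing generality in \cite{CHL,GM,GX,Park}, among other works, by the method of Kenig and Merle \cite{KM}.

Solutions with $E(u_0)=E(W)$ are called threshold solutions. For $b=0$ their study goes back to Duyckaerts and Merle \cite{DM}; see \cite{LZ,DR,YZZ} for extensions and \cite{CW,MMYZZ} for recent progress. For \eqref{nls}, Liu, Yang and Zhang \cite{LYZ} proved the next two theorems in the range $0<b<1-\frac12(d-4)^2$, and Campos, Farah and Murphy \cite{CFM} then treated the more singular case $(d,b)=(3,1)$. Our purpose is to give a simpler proof. The first theorem provides two special solutions.

\begin{theorem}\label{T1}
Assume \eqref{range}. There are radial solutions $W^\pm$ of \eqref{nls}, with maximal intervals $I^\pm\supset[0,\infty)$, such that $E(W^\pm)=E(W)$ and, for some $c>0$,
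\[
\|W^\pm(t)-W\|_{\dot H^1}\lesssim e^{-ct}\qquad(t\ge0).
\]
The solution $W^-$ is global, has $\|\nabla W^-(t)\|_{L^2}<\|\nabla W\|_{L^2}$ for all $t$, and scatters as $t\to-\infty$. The solution $W^+$ has $\|\nabla W^+(t)\|_{L^2}>\|\nabla W\|_{L^2}$ on $I^+$, and it blows up in finite negative time if $d=5$.
\end{theorem}

The second theorem is the classification.

\begin{theorem}\label{T2}
Assume \eqref{range}. Let $u$ be a solution of \eqref{nls} with maximal interval $I$ and $E(u_0)=E(W)$.\\
(a) If $\|\nabla u_0\|_{L^2}<\|\nabla W\|_{L^2}$, then $u$ scatters in both time directions or $u=W^-$ up to symmetries.\\
(b) If $\|\nabla u_0\|_{L^2}=\|\nabla W\|_{L^2}$, then $u=W$ up to symmetries.\\
(c) If $\|\nabla u_0\|_{L^2}>\|\nabla W\|_{L^2}$ and $u_0\in L^2$ is radial, then $I$ is bounded or $u=W^+$ up to symmetries.
\end{theorem}

\begin{remark}
The symmetries are phase rotation, scaling, time translation and the time reversal $u(t)\mapsto\bar u(-t)$. As in \cite{LYZ}, we call (a) the subcritical case and (c) the supercritical case.
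\end{remark}

\begin{remark}
The range \eqref{range} is that of \cite{LYZ} for $d=4,5$. For $d=3$ it is $b<\frac43$ in place of $b<\frac12$, so it includes the exponent of \cite{CFM}. In (c) we keep the finite mass hypothesis of \cite{LYZ}; for $b=0$ it has been removed in \cite{MMYZZ}.
\end{remark}

The proofs in \cite{LYZ,CFM} determine the kernel of the linearized operator by spherical harmonics, decompose solutions near the orbit of $W$, and estimate the modulation parameters. They also rely on the scattering theorem below the threshold and on a profile decomposition. The unstable mode is found in \cite{LYZ} from a fourth-order operator, and $W^\pm$ are built from approximate solutions of arbitrary order. In \cite{CFM}, following \cite{YZZ}, the linear analysis rests on the index theory of Lin and Zeng \cite{LinZeng}.

We use none of these ingredients. Our starting point is that the sharp Hardy--Sobolev inequality gives, on bounded subsets of $\dot H^1$,
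\[
E(f)\ge E(W)-C\,\dd(f)^2,\qquad \dd(f):=\big|\|\nabla f\|_{L^2}^2-\|\nabla W\|_{L^2}^2\big|.
\]
Thus, if $E(f)\le E(W)$, the derivative of $E$ along any deformation of $f$ with bounded second variation is $O(\dd(f))$. For the deformations $e^{is\psi}f$ this is an observation of Banica \cite{Banica}, used at the threshold in \cite{DR}. Our main point is to apply it to two other families. Straight lines give
\begin{equation}\label{intro}
\|\partial_tu\|_{\dot H^{-1}}\lesssim\dd(u),
\end{equation}
and dilations of the region $|x|\ge R$ show that the error in the localized virial identity is a small multiple of $\dd(u)$. The virial identity then makes $\dd(u)$ integrable in time, and \eqref{intro} makes $u(t)$ itself converge, as in the {\L}ojasiewicz argument for gradient flows.

The argument has three steps, whose order is that of \cite{DM,LYZ}.

First, one contraction gives both the existence and the uniqueness of the solutions that converge exponentially to $W$. This is the Lyapunov--Perron method, used for threshold solutions in \cite{YZZ}. The linear bound that it needs is a special case of the trichotomy in \cite{LinZeng}. We prove it directly, and it does not matter what the kernel of the linearized operator is.

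Second, we show that a subcritical solution that does not scatter converges exponentially to a ground state. Compactness comes from the induction on energy of \cite{KM}, for which it is enough to split off one weak limit. As in \cite{GM,GX}, Hardy's inequality allows us to work in Lebesgue spaces.

Third, we obtain the same convergence for forward global supercritical solutions.

We quote only classical tools: the Strichartz, Hardy, Sobolev and radial Sobolev inequalities, the Brezis--Lieb lemma, the sharp Hardy--Sobolev inequality, the standard local theory and the virial identity.

Section \ref{s2} collects the Cauchy theory, the variational facts and the linear analysis. Section \ref{s3} constructs $W^\pm$. The two new estimates are proved in Sections \ref{s4} and \ref{s5}, and they are applied in Sections \ref{s6} and \ref{s7}. Section \ref{s8} completes the proofs of the theorems.

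\section{Preliminaries}\label{s2}

From now on \eqref{range} holds. It says that $\alpha>\max\{1,b\}$; note also that $\alpha<4$. We regard $\dot H^1$ as a real Hilbert space with norm $\|f\|=\|\nabla f\|_{L^2}$ and inner product $(f,g)$, and we write $\langle f,g\rangle=\re\int f\bar g$. Set
\[
p=\alpha+2,\qquad F(f)=|x|^{-b}|f|^\alpha f,\qquad P(f)=\int|x|^{-b}|f|^p,\qquad f_{[\ell]}(x)=\ell^{\frac{d-2}2}f(\ell x).
\]
The functions $e^{i\theta}W_{[\ell]}$ are called ground states. The energy is $C^2$ on $\dot H^1$, with $E'(f)=-\Delta f-F(f)$, and \eqref{nls} reads $i\partial_tu=E'(u)$.

\subsection{Function spaces and nonlinear estimates}
Put
\[
Df=|\nabla f|+|f|/|x|,\qquad f^\sharp=|x|^{-b/\alpha}|f|=(|f|/|x|)^{b/\alpha}|f|^{1-b/\alpha}.
\]
For $1<r<d$, the inequalities of Hardy, Sobolev and H\"older give
\begin{equation}\label{hardy}
\|Df\|_{L^r}+\|f^\sharp\|_{L^{m(r)}}\lesssim\|\nabla f\|_{L^r},\qquad \frac1{m(r)}=\frac1r-\frac1d\Big(1-\frac b\alpha\Big).
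\end{equation}
In particular $m(2)=\frac{\alpha d}2\in(2,\frac{2d}{d-2})$. The scale-invariant norm $\nu(f):=\|f^\sharp\|_{L^{\alpha d/2}}$ satisfies
\begin{equation}\label{nu}
\nu(f)\lesssim\|f\|,\qquad P(f)\lesssim\nu(f)^\alpha\|f\|^2.
\end{equation}

A pair $(q,r)$ is admissible if $q\ge2$ and $\frac2q+\frac dr=\frac d2$. For such pairs we have the Strichartz estimate \cite{KT}
\[
\|v\|_{L^q_tL^r_x}\lesssim\|v(t_0)\|_{L^2}+\|(i\partial_t+\Delta)v\|_{L^2_tL_x^{2d/(d+2)}+L^1_tL^2_x}.
\]
Let $(\gamma,\rho)$ be the admissible pair with $\gamma=2(\alpha+1)$. Then $\rho<d$ because $\alpha>1$, and $m:=m(\rho)$ satisfies $\frac\alpha m+\frac1\rho=\frac{d+2}{2d}$. Define
\[
\|u\|_{Z(I)}=\|\nabla u\|_{L^\gamma_tL^\rho_x(I\times\R^d)},\qquad \|u\|_{N(I)}=\|\nabla u\|_{L^2_tL^{2d/(d+2)}_x(I\times\R^d)}.
\]
We have the pointwise bounds $|\nabla F(u)|\lesssim(u^\sharp)^\alpha Du$ and
\[
|\nabla(F(u)-F(v))|\lesssim(u^\sharp+v^\sharp)^\alpha D(u-v)+(u^\sharp+v^\sharp)^{\alpha-1}(u-v)^\sharp Dv.
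\]
By H\"older's inequality and \eqref{hardy}, they imply
\begin{equation}\label{nl}
\|F(u)\|_N\lesssim\|u^\sharp\|_{L^\gamma_tL^m_x}^\alpha\|u\|_Z,\qquad
\|F(u)-F(v)\|_N\lesssim(\|u\|_Z+\|v\|_Z)^\alpha\|u-v\|_Z.
\end{equation}

\subsection{The Cauchy problem}
A solution is a function in $C(I;\dot H^1)$ that satisfies the equation in the sense of distributions. The following standard argument (compare \cite{CKSTT}) gives uniqueness in this class, both for \eqref{nls} and for its linearization.

\begin{lemma}\label{L:unique}
Suppose that $h\in C(I;\dot H^1)$ vanishes at some time and that $|(i\partial_t+\Delta)h|\le U|h|$, where $U\in C(I;L^{d/2})$. Then $h=0$.
\end{lemma}

\begin{proof}
Let $J$ be a compact interval containing a zero of $h$. Since $Uh\in L^\infty_tL_x^{2d/(d+2)}$ on $J$, the norm $y$ of $h$ in $L^\infty_tL^2_x\cap L^2_tL_x^{2d/(d-2)}$ on $J$ is finite. Split $U$ into a part of size $\eps$ in $L^\infty_tL^{d/2}_x$ and a part bounded by $C_\eps$. The Strichartz estimate gives $y\lesssim(\eps+C_\eps|J|)y$, so $y=0$ if $J$ is short.
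\end{proof}

\begin{proposition}\label{P:CP}
(a) Each $u_0\in\dot H^1$ generates a unique solution $u$ on a maximal interval $(T_-,T_+)$. Its energy is conserved, and $\|u\|_{Z(J)}<\infty$ for compact $J$. If $u_0$ is small, then $\|u\|_{Z(\R)}\lesssim\|u_0\|$.\\
(b) If $\|u\|_{Z([0,T_+))}<\infty$, then $T_+=\infty$ and $u$ scatters forward. If $u(t)$ converges in $\dot H^1$ as $t\to T_+$, then $T_+=\infty$.\\
(c) (Stability.) Let $\tilde u\in C(I;\dot H^1)$, $0\in I$ and $\|\tilde u\|_{Z(I)}\le M$. If
\[
\eps:=\|u_0-\tilde u(0)\|+\|(i\partial_t+\Delta)\tilde u+F(\tilde u)\|_{N(I)}\le\eps_0(M),
\]
then $u$ exists on $I$ and $\sup_I\|u-\tilde u\|+\|u-\tilde u\|_{Z(I)}\le C(M)\eps$.
\end{proposition}

This is the usual consequence of \eqref{nl}; see \cite{Caz,GX}. One contracts in a small ball of $Z(J)$, and for (c) one divides $I$ into $O_M(1)$ intervals on which $\|\tilde u\|_Z$ is small. Locally in time we have $\nabla u\in L^2_tL_x^{2d/(d-2)}$, $\|F(u)\|_N<\infty$ and hence $F(u)\in L^2_{t,x}$. These bounds justify energy conservation, and the virial identity below, by mollification in $x$.

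We shall often use the inequality
\begin{equation}\label{interp}
\|f\|_{L^2}^2\le\|f\|_{\dot H^{-1}}\|f\|.
\end{equation}
Note that $\partial_tu\in C(I;\dot H^{-1})$ for every solution. Hence a solution that lies in $L^2$ at one time belongs to $C(I;H^1)\cap C^1(I;H^{-1})$, and its mass $\|u(t)\|_{L^2}^2$ is conserved.

\begin{lemma}\label{L:small}
There are $\eta,C>0$ such that every solution with $\|u(t)\|\le\|W\|$ and $\nu(u(t))\le\eta$ on an interval $I$ satisfies $\|u\|_{Z(I)}\le C$.
\end{lemma}

\begin{proof}
Fix $\theta>0$ so small that the admissible pair $(\gamma_1,\rho_1)$ with $\gamma_1=(1-\theta)\gamma$ has $\rho_1<d$. For compact $J\subset I$ let $y=\|u\|_{Z(J)}+\|\nabla u\|_{L^{\gamma_1}_tL^{\rho_1}_x(J\times\R^d)}$. Interpolation and \eqref{hardy} give $\|u^\sharp\|_{L^\gamma_tL^m_x}\lesssim\eta^\theta y^{1-\theta}$. By \eqref{nl}, $y\lesssim1+\eta^{\theta\alpha}y^{1+(1-\theta)\alpha}$, and a continuity argument concludes.
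\end{proof}

\subsection{Variational properties of the ground state}
Since $E'(W)=0$, we may put $G:=\|W\|^2=P(W)$. The sharp Hardy--Sobolev inequality \cite{Lieb,CC} states that
\begin{equation}\label{sharp}
P(f)\le G\,(\|f\|^2/G)^{p/2},
\end{equation}
with equality exactly when $f$ is a complex multiple of some $W_{[\ell]}$. It gives $E(f)\ge h(\|f\|^2)$ with $h(y)=\frac y2-\frac Gp(y/G)^{p/2}$. As $h(G)=E(W)$ and $h'(G)=0$, we obtain
\begin{equation}\label{basic}
E(f)\ge E(W)-C_M\,\dd(f)^2\qquad\text{for }\|f\|\le M.
\end{equation}

If $E(f)\le E(W)$ and $\dd(f)=0$, then equality holds in \eqref{sharp}, so $f$ is a ground state. Therefore the sign of $\|u(t)\|^2-G$ is constant along any solution with $E(u)\le E(W)$. In particular the set
\[
\K=\{f:\ E(f)\le E(W),\ \|f\|^2\le G\}
\]
is invariant under the flow. By \eqref{sharp},
\begin{equation}\label{coer}
\tfrac\alpha{2p}\|f\|^2\le E(f)\le\tfrac12\|f\|^2\quad\text{and}\quad\|f\|^2-P(f)\gtrsim\|f\|^2\,\dd(f)\qquad\text{if }\|f\|^2\le G.
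\end{equation}
If $f_n=\phi+g_n$ and $g_n\rightharpoonup0$ in $\dot H^1$, then Rellich's theorem and the Brezis--Lieb lemma \cite{BL} give
\begin{equation}\label{BL}
\|f_n\|^2=\|\phi\|^2+\|g_n\|^2+o(1),\qquad P(f_n)=P(\phi)+P(g_n)+o(1).
\end{equation}

\begin{lemma}\label{L:var}
(a) If $f_n$ is bounded in $\dot H^1$ and $\inf_n\nu(f_n)>0$, then there are $\ell_n>0$ such that a subsequence of $(f_n)_{[\ell_n]}$ has a nonzero weak limit.\\
(b) If $E(f_n)\le E(W)$ and $\dd(f_n)\to0$, then $\liminf\nu(f_n)>0$. If moreover $f_n\rightharpoonup\phi\ne0$, then $f_n\to\phi$ strongly and $\phi$ is a ground state.
\end{lemma}

\begin{proof}
(a) Let $q=\frac{\alpha d}2$ and $\Omega_k=\{2^k<|x|<2^{k+1}\}$. Sobolev's inequality on $\Omega_0$ and scaling give $\|f^\sharp\|_{L^q(\Omega_k)}\lesssim\|Df\|_{L^2(\Omega_k)}$. Summing over $k\in\mathbb Z$,
\[
\nu(f)^q\lesssim\|f\|^2\sup_k\|f^\sharp\|_{L^q(\Omega_k)}^{q-2}.
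\]
After rescaling we thus have $\|f_n\|_{L^q(\Omega_0)}\gtrsim1$, and Rellich's theorem applies because $q<\frac{2d}{d-2}$.

(b) The hypotheses give $\liminf P(f_n)\ge G$, so the first claim follows from \eqref{nu}. Let $\theta=\|\phi\|^2/G\in(0,1]$. By \eqref{BL} and \eqref{sharp}, $1\le\theta^{p/2}+(1-\theta)^{p/2}$. Hence $\theta=1$ and the convergence is strong. Finally, $E(\phi)\le E(W)$ and $\dd(\phi)=0$.
\end{proof}

\subsection{The linearized flow around $W$}
Let $V=|x|^{-b}W^\alpha\in L^{d/2}$ and $L=E''(W)$. For $v=v_1+iv_2$,
\[
Lv=L_+v_1+iL_-v_2,\qquad L_+=-\Delta-(\alpha+1)V,\qquad L_-=-\Delta-V.
\]
Set $Q(v)=\langle Lv,v\rangle$. Multiplication by $V^{1/2}$ is compact from $\dot H^1$ to $L^2$, so $L:\dot H^1\to\dot H^{-1}$ is a Fredholm operator. If $(W,v)=0$, then $\dd(W+sv)=s^2\|v\|^2$. Expanding \eqref{basic} to second order in $s$, we get
\begin{equation}\label{index}
Q(v)\ge0\qquad\text{whenever }(W,v)=0.
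\end{equation}
In particular $L_-\ge0$, and $Q$ is not negative definite on any plane. We also have $L_-W=0$ and $Q(W)=-\alpha G$. By scaling, $L_+W_1=0$ for $W_1=\frac{d-2}2W+x\cdot\nabla W$.

\begin{lemma}\label{L:flow}
There is $\tau>0$ with the following properties. For $f\in\dot H^1$, the equation $i\partial_tv=Lv$ has a unique solution on $[-\tau,\tau]$ with $v(0)=f$. The map $T:f\mapsto v(\tau)$ is an isomorphism of $\dot H^1$ that preserves $Q$. For small $f$, the solution of \eqref{nls} with data $W+f$ takes the value $W+Tf+\mathcal R(f)$ at time $\tau$, where $\mathcal R(0)=0$ and
\begin{equation}\label{rem}
\|\mathcal R(f)-\mathcal R(g)\|\lesssim(\|f\|+\|g\|)\|f-g\|.
\end{equation}
\end{lemma}

\begin{proof}
All space-time norms are over $[-\tau,\tau]$. Since $|\nabla W|\lesssim W/|x|$, we have $\|F'(W)v\|_N\lesssim\|W\|_Z^\alpha\|v\|_Z$. As $\nabla W\in L^\rho$, the norm $\|W\|_Z$ is small for small $\tau$. The Strichartz estimate then solves $i\partial_tv=Lv+\Phi$, $v(0)=f$, with
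\begin{equation}\label{linest}
\sup_t\|v(t)\|+\|v\|_Z\lesssim\|f\|+\|\Phi\|_N.
\end{equation}
Uniqueness follows from Lemma \ref{L:unique}, and solving backward inverts $T$.

As in \cite{DM,LYZ}, write
\[
H(v):=F(W+v)-F(W)-F'(W)v=|x|^{-b}W^{\alpha+1}J(v/W),
\]
where $J(z)$ is $|1+z|^\alpha(1+z)$ minus its first-order Taylor polynomial at $0$. We have $J(0)=J'(0)=0$, $|J''(z)|\lesssim(1+|z|)^{\alpha-1}$ and $W|\nabla(v/W)|\lesssim Dv$. Hence
\[
|\nabla(H(v)-H(w))|\lesssim(W^\sharp+v^\sharp+w^\sharp)^{\alpha-1}\big[(v^\sharp+w^\sharp)D(v-w)+(v-w)^\sharp Dw\big].
\]
So $\|H(v)-H(w)\|_N\lesssim(\|v\|_Z+\|w\|_Z)\|v-w\|_Z$ on the unit ball of $Z$. Let $W+v$ and $W+w$ be the solutions with data $W+f$ and $W+g$. By stability, $\|v\|_Z\lesssim\|f\|$, $\|w\|_Z\lesssim\|g\|$ and $\|v-w\|_Z\lesssim\|f-g\|$. Now \eqref{linest}, with zero data and $\Phi=H(w)-H(v)$, gives \eqref{rem}.

Finally, conservation of energy gives $E(W+sTf+O(s^2))=E(W+sf)$. Since $E'(W)=0$, the terms of order $s^2$ yield $Q(Tf)=Q(f)$.
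\end{proof}

\subsection{Spectral properties of the linearized operator}
Fix a smooth nonincreasing function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Set
\begin{equation}\label{phi}
\chi_R(x)=\chi(|x|/R),\qquad\varphi_R(x)=\int_0^{|x|}r\chi(r/R)\,dr.
\end{equation}
Then $\nabla\varphi_R=\chi_Rx$, $0\le\varphi_R\le2R^2$, and $\nabla^2\varphi_R\le\mathrm{Id}$.

\begin{lemma}\label{L:eigen}
There are $e_0>0$ and a radial function $\Y=\Y_1+i\Y_2\in H^1$ such that
\[
L_+\Y_1=e_0\Y_2,\qquad L_-\Y_2=-e_0\Y_1,\qquad Q(\Y_1)<0<Q(i\Y_2),\qquad(W,\Y)>0.
\]
\end{lemma}

\begin{proof}
We use the Birman--Schwinger principle. View $L_-$ as a nonnegative self-adjoint operator on real radial $L^2$, with form domain $H^1$. For $e>0$ let
\[
K_e=\alpha V^{1/2}\frac{L_-}{L_-^2+e^2}V^{1/2}=\alpha\,C\,\frac{L_-(L_-+1)}{L_-^2+e^2}\,C^*,\qquad C=V^{1/2}(L_-+1)^{-1/2}.
\]
The operator $C$ is compact. So $K_e$ is compact, nonnegative and norm continuous in $e$, and $\|K_e\|_{\rm op}\to0$ as $e\to\infty$.

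Let $g=(\sup\varphi_R-\varphi_R)W$ and $f=L_-g=2\nabla\varphi_R\cdot\nabla W+W\Delta\varphi_R$. Both functions lie in $H^1$. As $R\to\infty$, we have $f\to2(W_1+W)$ in $\dot H^1$, so $Q(f)\to4Q(W)<0$. Fix $R$ with $Q(f)<0$, that is, $\langle L_-f,f\rangle<\alpha\langle Vf,f\rangle$. With $\psi=V^{1/2}f$, the Cauchy--Schwarz inequality gives
\[
\alpha\|\psi\|_{L^2}^4=\alpha\langle V^{1/2}\psi,L_-g\rangle^2\le\langle K_e\psi,\psi\rangle\big(\langle L_-f,f\rangle+e^2\langle f,g\rangle\big).
\]
Since $\|\psi\|_{L^2}^2=\langle Vf,f\rangle$, it follows that $\|K_e\|_{\rm op}>1$ for small $e$. Hence $\|K_{e_0}\|_{\rm op}=1$ for some $e_0>0$, and $K_{e_0}\psi_0=\psi_0$ for some $\psi_0\ne0$.

Put $\Y=\alpha(L_-+ie_0)^{-1}V^{1/2}\psi_0\in H^1$. Then $V^{1/2}\Y_1=\psi_0$, so $(L_-+ie_0)\Y=\alpha V\Y_1$. The real and imaginary parts of this identity are the two equations. They give $-Q(\Y_1)=Q(i\Y_2)=\langle L_-\Y_2,\Y_2\rangle$, which is positive because $L_-\ge0$ and $L_-\Y_2\ne0$. By \eqref{index}, $(W,\Y)=(W,\Y_1)\ne0$, and we change the sign of $\Y$ if necessary.
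\end{proof}

The functions $e^{-e_0t}\Y$ and $e^{e_0t}\bar\Y$ solve $i\partial_tv=Lv$. Thus
\[
T\Y=\mu\Y,\qquad T\bar\Y=\mu^{-1}\bar\Y,\qquad\mu:=e^{-e_0\tau}<1.
\]
Let $\mathcal C=\{h:\langle Lh,\Y\rangle=\langle Lh,\bar\Y\rangle=0\}$. The form $Q$ is nondegenerate on the plane spanned by $\Y_1$ and $i\Y_2$, and $T$ preserves $Q$. We therefore have an invariant splitting
\[
\dot H^1=\R\Y\oplus\R\bar\Y\oplus\mathcal C.
\]
Let $\Pi$ be the corresponding projection onto $\R\Y$, and let $\Pi'=1-\Pi$.

\begin{lemma}\label{L:growth}
For $n\ge0$ we have $\|T^{-n}\Pi'h\|\lesssim(1+n)\|h\|$.
\end{lemma}

\begin{proof}
It suffices to take $h\in\mathcal C$. We have $Q(h)\ge0$, since otherwise $Q$ would be negative definite on the plane spanned by $h$ and $\Y_1$. The functional $Lh$ vanishes on $\Y$ and $\bar\Y$, so the Cauchy--Schwarz inequality for $Q$ on $\mathcal C$ gives $\|Lh\|_{\dot H^{-1}}\lesssim Q(h)^{1/2}$. Elements of $\ker L$ are stationary solutions of the linearized equation, hence are fixed by $T$. As $L$ has closed range,
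\[
\|T^{-1}h-h\|\lesssim\operatorname{dist}(h,\ker L)\lesssim\|Lh\|_{\dot H^{-1}}\lesssim Q(h)^{1/2}.
\]
Apply this to $T^{-k}h$, note that $Q(T^{-k}h)=Q(h)\lesssim\|h\|^2$, and sum over $0\le k<n$.
\end{proof}

\section{Existence of the special threshold solutions $W^\pm$}\label{s3}

For $\kappa\in(\mu,1)$ and a sequence $v=(v_n)_{n\ge0}$ in $\dot H^1$, put $\|v\|_\kappa=\sup_n\kappa^{-n}\|v_n\|$. We call $v$ an \emph{orbit with parameter $a$} if
\[
v_{n+1}=Tv_n+\mathcal R(v_n)\quad(n\ge0),\qquad\Pi v_0=a\Y.
\]

\begin{lemma}\label{L:LP}
For each $\kappa\in(\mu,1)$ there is $r>0$ such that the following hold.\\
(a) Every sufficiently small $a\in\R$ is the parameter of a radial orbit with $\|v\|_\kappa\le r$.\\
(b) An orbit with $\|v\|_\kappa\le r$ is determined by its parameter $a$, and $\|W+v_0\|^2-G$ has the sign of $a$.
\end{lemma}

\begin{proof}
Constants here may depend on $\kappa$. A sequence with $\|v\|_\kappa\le r$ is an orbit with parameter $a$ if and only if
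\begin{equation}\label{LP}
v_n=a\mu^n\Y+\sum_{k<n}\mu^{n-1-k}\Pi\mathcal R(v_k)-\sum_{k\ge n}T^{n-1-k}\Pi'\mathcal R(v_k)\qquad(n\ge0).
\end{equation}
Indeed, we iterate the recurrence forward from $0$ for $\Pi v_n$, and backward from $n'$ for $\Pi'v_n$. The boundary term $T^{n-n'}\Pi'v_{n'}$ tends to zero as $n'\to\infty$ by Lemma \ref{L:growth}. The converse is immediate.

We have
\[
\sum_{k<n}\mu^{n-1-k}\kappa^k+\sum_{k\ge n}(2+k-n)\kappa^k\lesssim\kappa^n.
\]
By \eqref{rem} and Lemma \ref{L:growth}, the right side of \eqref{LP} is therefore Lipschitz in $v$ on the ball $\|v\|_\kappa\le r$, with constant $Cr$. Choose $r$ with $Cr\le\frac12$. This gives the uniqueness in (b). For small $a$ the map preserves the ball and the radial sequences, which gives (a).

Finally, a solution of \eqref{LP} in the ball satisfies $\|v\|_\kappa\lesssim|a|\lesssim r$, and hence $v_0=a\Y+O(a^2)$. Thus $\|W+v_0\|^2-G=2a(W,\Y)+O(a^2)$. This has the sign of $a$ if $r$ is small.
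\end{proof}

Fix one value of $\kappa$ and a small $a>0$. Let $W^\pm$ be the solutions with data $W+v_0$, where $v$ is the orbit with parameter $\pm a$. They are radial, and $W^\pm(n\tau)=W+v_n$. By stability on each interval $[n\tau,(n+1)\tau]$,
\begin{equation}\label{Wpm}
\|W^\pm(t)-W\|\lesssim\kappa^{t/\tau}\qquad(t\ge0).
\end{equation}
Consequently $E(W^\pm)=E(W)$, and $\pm(\|W^\pm(t)\|^2-G)>0$ throughout the lifespan. The behavior for negative times is determined in Section \ref{s8}.

\section{The gradient estimate}\label{s4}

This section takes the place of the modulation analysis.

\begin{lemma}\label{L:key}
Let $E(f)\le E(W)$ and $\|f\|^2\le2G$. Let $(f_s)_{|s|\le s_0}$ be a family in $\dot H^1$ with $f_0=f$. Suppose that $s\mapsto\|f_s\|^2$ and $s\mapsto P(f_s)$ are $C^2$, with first and second derivatives $O(\eps^2)$, where $0\le\eps\lesssim1$. Then
\[
\Big|\frac d{ds}E(f_s)\big|_{s=0}\Big|\lesssim_{s_0}\eps\,\dd(f).
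\]
\end{lemma}

\begin{proof}
Denote the derivative by $\beta$, and let $\dd=\dd(f)$. We have $|\beta|\lesssim\eps^2$, which suffices if $\dd\ge s_0\eps$. In general $\dd(f_s)\le\dd+C\eps^2|s|$. By \eqref{basic} and Taylor's formula,
\[
E(f)-C(\dd^2+\eps^2s^2)\le E(f_s)\le E(f)+s\beta+C\eps^2s^2.
\]
Using both signs of $s$, we get $s|\beta|\lesssim\dd^2+\eps^2s^2$ for $0<s\le s_0$. If $0<\dd<s_0\eps$, take $s=\dd/\eps$. If $\dd=0$, let $s\to0$.
\end{proof}

\begin{corollary}\label{C:grad}
If $f\in\K$ or $E(f)=E(W)$, then $\|E'(f)\|_{\dot H^{-1}}\lesssim\dd(f)$.
\end{corollary}

\begin{proof}
If $\|f\|^2\le2G$, apply Lemma \ref{L:key} to $f_s=f+sh$ with $\|h\|=1$ and $\eps=1$. Otherwise $E(f)=E(W)$ and $\dd(f)\ge G$, so $\|f\|^2+P(f)\lesssim\dd(f)$. By H\"older's inequality and \eqref{sharp},
\[
\|E'(f)\|_{\dot H^{-1}}\lesssim\|f\|+P(f)^{1-1/p}\lesssim\dd(f).\qedhere
\]
\end{proof}

For a solution $u$ we write $\dd(t)=\dd(u(t))$. The corollary says that $\|\partial_tu\|_{\dot H^{-1}}\lesssim\dd(t)$, and this turns integrability of $\dd$ into convergence of $u$.

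\begin{lemma}\label{L:conv}
Let $u\ne0$ be a solution with $u_0\in\K$ or $E(u_0)=E(W)$.\\
(a) If $\int_0^{T_+}\dd(t)\,dt<\infty$ and $\liminf_{t\to T_+}\|u(t)\|<\infty$, then there is a nonzero $u_\infty\in\dot H^1$ with
\[
\|u(t)-u_\infty\|_{\dot H^{-1}}\lesssim\int_t^{T_+}\dd(s)\,ds.
\]
(b) If $T_+=\infty$ and $\int_t^\infty\dd(s)\,ds\le C\dd(t)$ for all $t\ge0$, then $u_\infty$ is a ground state, and $\|u(t)-u_\infty\|\lesssim e^{-ct}$ on $[0,\infty)$ for some $c>0$.
\end{lemma}

\begin{proof}
(a) By Corollary \ref{C:grad}, $u(t)-u_0$ converges in $\dot H^{-1}$ at the stated rate. Call the limit $u_\infty-u_0$. Choose $t_n\to T_+$ with $\|u(t_n)\|$ bounded. Then $u_\infty\in\dot H^1$ and $u(t_n)\rightharpoonup u_\infty$. If $u_\infty$ were zero, \eqref{interp} would give $u(t_n)\in L^2$ and $\|u(t_n)\|_{L^2}\to0$. This contradicts conservation of mass.

(b) Gronwall's inequality gives $\int_t^\infty\dd\lesssim e^{-t/C}$. So there are $t_n\in[n,n+1]$ with $\dd(t_n)\lesssim e^{-n/C}$. By (a) and Lemma \ref{L:var}(b), $u_\infty$ is a ground state, and by symmetry we may assume that it is $W$. Since $b<\frac d2$, we have $\Delta W=-F(W)\in L^2$. Using \eqref{interp} and (a),
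\[
\|u(t_n)-W\|^2=\|u(t_n)\|^2-G+2\langle u(t_n)-W,\Delta W\rangle\lesssim\dd(t_n)+\|u(t_n)-W\|_{L^2}\lesssim e^{-cn}
\]
for some $c>0$. Stability about $W$ on the intervals $[t_n,t_n+2]$ extends the decay to all large $t$.
\end{proof}

\section{Global analysis: virial estimates}\label{s5}

If $\psi$ is real, smooth and constant outside a ball, then
\begin{equation}\label{flux}
\im\int\bar f\,\nabla f\cdot\nabla\psi=\langle E'(f),i\psi f\rangle.
\end{equation}
With $\varphi_R$ as in \eqref{phi}, let
\[
M_R(f)=\im\int\bar f\,\nabla f\cdot\nabla\varphi_R,\qquad X=\nabla\varphi_R-x=(\chi_R-1)x.
\]
The localized virial identities for a solution $u$ are
\begin{equation}\label{virial}
\frac d{dt}\int\varphi_R|u|^2=2M_R(u)\quad(\text{if }u_0\in L^2),\qquad\frac d{dt}M_R(u)=2\big(\|u\|^2-P(u)\big)+A_R(u),
\end{equation}
where, summing over $j$ and $k$,
\begin{equation}\label{AR}
A_R(f)=\int2\re(\partial_jX_k\,\partial_j\bar f\,\partial_kf)+\re(\bar f\nabla f)\cdot\nabla\dv X-\frac1p\Big(\alpha\dv X+2b\frac{x\cdot X}{|x|^2}\Big)\frac{|f|^p}{|x|^b}\,dx.
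\end{equation}
We measure the tail of $f$ by
\[
\eps_R(f)=\Big(\int_{|x|\ge R}(Df)^2+|x|^{-b}|f|^p\,dx\Big)^{1/2},\qquad\text{so that}\qquad\eps_R(f_{[\ell]})=\eps_{R\ell}(f).
\]

\begin{lemma}\label{L:virial}
If $f\in\K$ or $E(f)=E(W)$, then
\begin{equation}\label{M}
|M_R(f)|\lesssim R^2\dd(f).
\end{equation}
If in addition $\|f\|^2\le2G$, then
\begin{equation}\label{err}
|A_R(f)|+\Big|\im\int\bar f\,\nabla f\cdot\nabla\chi_R\Big|\lesssim\eps_R(f)\,\dd(f).
\end{equation}
The constants do not depend on $R$.
\end{lemma}

\begin{proof}
If $\|f\|^2>2G$, then Hardy's inequality gives $|M_R(f)|\lesssim R^2\|f\|^2\lesssim R^2\dd(f)$. So let $\|f\|^2\le2G$. We have $\|\varphi_Rf\|\lesssim R^2$ and $\|(\chi_R-1)f\|\lesssim\eps_R(f)$. Thus \eqref{flux} and Corollary \ref{C:grad} give \eqref{M} and the bound for the second term in \eqref{err}.

The field $X$ vanishes for $|x|\le R$, and $|X|/|x|+|\nabla X|+|x||\nabla\dv X|\lesssim1$. Hence there is $s_0>0$, independent of $R$, such that for $|s|\le s_0$ the map $\Psi_s(x)=x+sX(x)$ is a diffeomorphism with $|\Psi_s(x)|\ge\frac12|x|$, and $\omega_s:=1-\frac s2\dv X\ge\frac12$. Define $f_s$ by $f_s\circ\Psi_s=\omega_sf$. Changing variables,
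\[
\|f_s\|^2=\int\big|(\Psi_s')^{-\top}\nabla(\omega_sf)\big|^2\det\Psi_s'\,dx,\qquad
P(f_s)=\int|\Psi_s|^{-b}\omega_s^p|f|^p\det\Psi_s'\,dx.
\]
The integrands are smooth in $s$. Their first two $s$-derivatives vanish for $|x|\le R$, and elsewhere they are $O\big((Df)^2+|x|^{-b}|f|^p\big)$. At $s=0$ we find
\begin{align*}
\frac d{ds}\|f_s\|^2&=-\int2\re(\partial_jX_k\,\partial_j\bar f\,\partial_kf)+\re(\bar f\nabla f)\cdot\nabla\dv X\,dx,\\
\frac d{ds}P(f_s)&=-\int\Big(\frac\alpha2\dv X+b\frac{x\cdot X}{|x|^2}\Big)\frac{|f|^p}{|x|^b}\,dx.
\end{align*}
Therefore $A_R(f)=-2\frac d{ds}E(f_s)|_{s=0}$, and Lemma \ref{L:key} applies with $\eps=\eps_R(f)$.
\end{proof}

By \eqref{coer}, \eqref{virial} and \eqref{err}, for each nonzero solution in $\K$ there are $c,\eps_*>0$ such that
\begin{equation}\label{mono}
\frac d{dt}M_R(u(t))\ge c\,\dd(t)\qquad\text{whenever }\eps_R(u(t))\le\eps_*.
\end{equation}

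\section{Convergence to $W$ in the subcritical case}\label{s6}

The goal of this section is the following result. Since the conclusion forces $E(u_0)=E(W)$, it contains the scattering theorem below the threshold.

\begin{proposition}\label{P:sub}
Let $u_0\in\K$ and $\|u\|_{Z([0,T_+))}=\infty$. Then $T_+=\infty$, and $u(t)$ converges exponentially in $\dot H^1$ to a ground state as $t\to\infty$.
\end{proposition}

\subsection{Compactness of nonscattering solutions}
Write $\|u\|_Z$ for the norm over the whole lifespan. Let $E_c$ be the supremum of the numbers $E_0\le E(W)$ such that $\|u\|_Z$ is uniformly bounded over all solutions in $\K$ with $E(u)\le E_0$. By \eqref{coer} and the small data theory, $0<E_c\le E(W)$.

In the next lemma, the use of weak continuity of the flow and of local smoothing goes back to \cite{BG} and \cite{Ker}.

\begin{lemma}\label{L:PS}
Let $u_n$ be solutions with data $f_n\in\K$ such that
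\[
\limsup E(f_n)\le E_c,\qquad\inf_n\nu(f_n)>0,\qquad\|u_n\|_Z\to\infty,
\]
where $\|u_n\|_Z=\infty$ is allowed. Then, for suitable $\ell_n$, a subsequence of $(f_n)_{[\ell_n]}$ converges strongly to a nonzero limit.
\end{lemma}

\begin{proof}
By Lemma \ref{L:var}(a), after rescaling we may assume that $f_n=\phi+g_n$ with $\phi\ne0$ and $g_n\rightharpoonup0$. Suppose that $\|g_n\|\gtrsim1$ along a subsequence. By \eqref{BL}, both $\|\phi\|^2$ and $\|g_n\|^2$ are less than $G$ for large $n$. By \eqref{coer}, both $E(\phi)$ and $E(g_n)$ are then bounded below by a positive constant. By \eqref{BL} again, both are at most some fixed $E_0<E_c$. So the solutions $v$ and $w_n$ with data $\phi$ and $g_n$ are global, and
\[
\|v\|_Z+\|w_n\|_Z+\|F(w_n)\|_{N(\R)}\lesssim1.
\]
We shall prove that
\begin{equation}\label{decouple}
\|F(v+w_n)-F(v)-F(w_n)\|_{N(\R)}\to0.
\end{equation}
Stability with $\tilde u=v+w_n$ then bounds $\|u_n\|_Z$, which is a contradiction.

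\smallskip\noindent\textbf{Step 1:} $w_n\to0$ in $L^2_{\rm loc}(\R^{1+d})$, and $w_n(t)\rightharpoonup0$ for each $t$. The functions $w_n$ are bounded in $L^\infty_t\dot H^1$, and $\partial_tw_n$ are bounded in $L^\infty_t\dot H^{-1}$. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in $L^2_{\rm loc}(\R^d)$, locally uniformly in $t$, and almost everywhere. The limit $w$ satisfies $w(0)=0$ and $\|w\|_Z<\infty$. It solves the equation in the sense of distributions, because $F(w_n)$ is bounded in $L^\infty_tL_x^{2d/(d+2)}$. By \eqref{nl} and Duhamel's formula, $w\in C(\R;\dot H^1)$. Hence $w=0$ by uniqueness.

\smallskip\noindent\textbf{Step 2:} $\nabla w_n\to0$ in $L^2_{\rm loc}(\R^{1+d})$. Let $J$ be a bounded interval and $B$ a ball. The map $S:g\mapsto e^{it\Delta}g$ is compact from $L^2(\R^d)$ to $L^2(J\times B)$. Indeed, the part of $SS^*$ with $|t-s|>\delta$ has a bounded kernel, and the remaining part has norm at most $2\delta$.

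Divide $J$ into finitely many intervals $J_j=[t_j,t_{j+1}]$ of length at most $\delta$. By the Strichartz estimate,
\[
\sum_j\int_{J_j}\|w_n(t)-e^{i(t-t_j)\Delta}w_n(t_j)\|^2\,dt\lesssim\delta\sum_j\|F(w_n)\|_{N(J_j)}^2\lesssim\delta.
\]
By Step 1 and the compactness of $S$, each $e^{i(t-t_j)\Delta}\nabla w_n(t_j)$ tends to zero in $L^2(J_j\times B)$. Thus $\limsup\|\nabla w_n\|_{L^2(J\times B)}^2\lesssim\delta$, and $\delta$ is arbitrary.

\smallskip\noindent\textbf{Step 3:} Proof of \eqref{decouple}. Pointwise,
\[
|\nabla(F(v+w_n)-F(v)-F(w_n))|\lesssim(v^\sharp+w_n^\sharp)^{\alpha-1}(w_n^\sharp Dv+v^\sharp Dw_n).
\]
So it suffices to show that $w_n^\sharp Dv+v^\sharp Dw_n\to0$ in $L^{\gamma/2}_tL^\sigma_x$, where $\frac1\sigma=\frac1m+\frac1\rho$. By \eqref{hardy}, the functions $w_n^\sharp$ and $Dw_n$ are bounded in $L^\gamma_tL^m_x$ and $L^\gamma_tL^\rho_x$ respectively. By density, we may therefore replace $v^\sharp$ and $Dv$ with bounded functions supported in a compact subset of $\R\times(\R^d\setminus\{0\})$. On such a set, $w_n^\sharp$ and $Dw_n$ tend to zero in $L^2_{t,x}$ by Steps 1 and 2. Since $\gamma/2<\gamma$ and $\sigma<\min\{m,\rho\}$, interpolation shows that they also tend to zero there in $L^{\gamma/2}_tL^\sigma_x$.
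\end{proof}

\begin{lemma}\label{L:compact}
Let $u$ be as in Proposition \ref{P:sub}, with $E(u)\le E_c$. There is a function $\ell(t)>0$, bounded on compact subsets of $[0,T_+)$, such that the closure of $\{u(t)_{[\ell(t)]}:0\le t<T_+\}$ in $\dot H^1$ is compact and does not contain $0$.
\end{lemma}

\begin{proof}
We first show that $\inf_{[0,T_+)}\nu(u(t))>0$. Suppose instead that $\nu(u(t_n))\to0$. Decrease the constant $\eta$ of Lemma \ref{L:small} so that $\eta<\nu(u_0)$. Let $s_n$ be the last time before $t_n$ with $\nu(u(s_n))=\eta$. Translate $s_n$ to $0$ and rescale according to Lemma \ref{L:PS}. Along a subsequence we obtain solutions $u_n$ and times $\tau_n>0$ with
\[
u_n(0)\to\phi\ne0,\qquad\nu(u_n(t))\le\eta\ \text{ on }[0,\tau_n],\qquad\nu(u_n(\tau_n))\to0.
\]
Let $v$ be the solution with data $\phi$, and let $t'<T_+(v)$. By stability, $u_n\to v$ uniformly on $[0,t']$, where $\nu(v)$ has a positive lower bound. Thus $\tau_n>t'$ for large $n$, and so $\nu(v)\le\eta$ on $[0,t']$. As $t'$ is arbitrary, Lemma \ref{L:small} shows that $v$ has finite $Z$ norm forward in time. By stability the same holds for $u_n$ when $n$ is large, and hence for $u$. This is a contradiction.

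Now let $\ell(t)$ be the smallest radius with $\int_{|x|\le\ell(t)}|\nabla u(t)|^2=\frac12\|u(t)\|^2$. Given any times $t_n$, Lemma \ref{L:PS} yields a subsequence with $u(t_n)_{[\ell_n]}\to\phi\ne0$. The definition of $\ell$ forces $\ell(t_n)/\ell_n$ to stay in a compact subset of $(0,\infty)$, which proves the compactness statement. If $t_n$ converges in $[0,T_+)$, we can take $\ell_n=1$. This proves the local boundedness.
\end{proof}

\subsection{Proof of Proposition \ref{P:sub}}
In Steps 1--3 we assume that $E(u)\le E_c$, and constants may depend on $u$. Lemma \ref{L:compact} gives
\begin{equation}\label{tight}
\omega(k):=\sup_t\eps_{k\ell(t)}(u(t))\to0\quad(k\to\infty),\qquad\int_{|x|\le k_1\ell(t)}|u(t)|^2\ge c_1\ell(t)^2,
\end{equation}
for some $k_1,c_1>0$ and all $t\in[0,T_+)$.

\smallskip\noindent\textbf{Step 1:} The virial bound. Fix $k_0$ with $\omega(k_0)\le\eps_*$. Integrate \eqref{mono} over $[t_1,t_2]$ with $R=k_0\sup_{[t_1,t_2]}\ell$, and use \eqref{M}. This gives
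\begin{equation}\label{int}
\int_{t_1}^{t_2}\dd(t)\,dt\lesssim\big(\dd(t_1)+\dd(t_2)\big)\sup_{[t_1,t_2]}\ell^2.
\end{equation}

\smallskip\noindent\textbf{Step 2:} The function $\ell$ is bounded. Otherwise there are times $t_n$ with $\ell_n:=\ell(t_n)\to\infty$ and $\sup_{[0,t_n]}\ell\le2\ell_n$. Since $\dd\le G$, \eqref{int} gives $\int_0^{t_n}\dd\lesssim\ell_n^2$. Let $k\ge k_1$ and $R=2k\ell_n$. By \eqref{err},
\[
\Big|\frac d{dt}\int\chi_R|u|^2\Big|=2\Big|\im\int\bar u\,\nabla u\cdot\nabla\chi_R\Big|\lesssim\omega(k)\,\dd(t)\qquad(0\le t\le t_n).
\]
Integrating and using \eqref{tight}, we obtain
\[
c_1\ell_n^2\le\int\chi_R|u_0|^2+C\omega(k)\ell_n^2,
\]
with $C$ independent of $k$ and $n$. Since $u_0/|x|\in L^2$, dominated convergence shows that $\int\chi_R|u_0|^2=o(R^2)$ as $R\to\infty$. Divide by $\ell_n^2$, let $n\to\infty$, and then let $k\to\infty$. We get $c_1\le0$, which is false.

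\smallskip\noindent\textbf{Step 3:} Convergence. By Steps 1 and 2,
\begin{equation}\label{int2}
\int_{t_1}^{t_2}\dd(t)\,dt\lesssim\dd(t_1)+\dd(t_2)\le2G\qquad(0\le t_1<t_2<T_+).
\end{equation}
By Lemma \ref{L:conv}(a), $u(t)\rightharpoonup u_\infty\ne0$ as $t\to T_+$. If $\ell(t_n)\to0$ along some sequence $t_n\to T_+$, then Lemma \ref{L:compact} would give $u(t_n)\rightharpoonup0$. So $\ell$ is also bounded below near $T_+$, and Lemma \ref{L:compact} shows that $u(t)\to u_\infty$ strongly. By Proposition \ref{P:CP}(b), $T_+=\infty$. As $\dd$ is integrable, we can let $t_2\to\infty$ in \eqref{int2} along a sequence on which $\dd\to0$. This gives the hypothesis of Lemma \ref{L:conv}(b), and the conclusion of the proposition follows. In particular $E(u)=E(W)$.

\smallskip\noindent\textbf{Step 4:} $E_c=E(W)$. Suppose that $E_c<E(W)$. There are solutions $u_n$ in $\K$ with $\limsup E(u_n)\le E_c$ and $\|u_n\|_Z\to\infty$. By Lemma \ref{L:small}, we may translate time so that $\nu(u_n(0))>\eta$. By Lemma \ref{L:PS}, after rescaling, a subsequence of $u_n(0)$ converges to some $\phi\in\K$ with $E(\phi)\le E_c$. By stability, the solution with data $\phi$ has infinite $Z$ norm in at least one time direction. Steps 1--3, applied after a time reversal if necessary, give $E(\phi)=E(W)$. This is a contradiction.

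Hence the assumption $E(u)\le E_c$ holds for every solution in $\K$, and the proof is complete.\qed

\section{Convergence to $W$ in the supercritical case}\label{s7}

The virial argument in this section is that of \cite{OT,DM}, with Lemmas \ref{L:conv} and \ref{L:virial} in place of the modulation estimates.

\begin{proposition}\label{P:super}
Let $u_0\in H^1$ be radial, with $E(u_0)=E(W)$ and $\|u_0\|^2>G$. Then $u$ is not defined on all of $\R$. If $T_+=\infty$, then $u(t)$ converges exponentially in $\dot H^1$ to a ground state as $t\to\infty$.
\end{proposition}

\begin{proof}
Here $\dd(t)>0$ and $2(\|u\|^2-P(u))=-\alpha\dd(t)$. We claim that, for some fixed $R$,
\begin{equation}\label{claim}
A_R(u(t))\le\tfrac\alpha2\dd(t)\qquad\text{for all }t\in(T_-,T_+).
\end{equation}

First, given $\eps>0$, there are $\delta_0\in(0,G]$ and $R_0$ such that $\eps_{R_0}(u(t))\le\eps$ whenever $\dd(t)\le\delta_0$. If not, there are times $t_n$ with $\dd(t_n)\to0$ and $\eps_n(u(t_n))>\eps$. By Lemma \ref{L:var}, a subsequence of some rescaling $f_n=u(t_n)_{[\ell_n]}$ converges to a ground state. Since $\|f_n\|_{L^2}=\|u_0\|_{L^2}/\ell_n$, the $\ell_n$ are bounded. Then $\eps_n(u(t_n))=\eps_{n/\ell_n}(f_n)\to0$, a contradiction. Taking $\eps$ small, we deduce from \eqref{err} that \eqref{claim} holds when $\dd(t)\le\delta_0$ and $R\ge R_0$.

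Now let $\dd(t)>\delta_0$. The first term of \eqref{AR} is nonpositive, because $\nabla^2\varphi_R\le\mathrm{Id}$. Integrate the second term by parts. For the third, use the radial inequality $|x|^{d-1}|u(x)|^2\lesssim\|u\|_{L^2}\|u\|$ of \cite{Strauss}. With constants depending on the conserved mass, we obtain
\[
A_R(u)\lesssim R^{-2}+R^{-b-\frac{(d-1)\alpha}2}\|u\|^{\alpha/2}.
\]
As $\alpha<4$, we have $1+\|u\|^{\alpha/2}\lesssim_{\delta_0}\dd(t)$. So \eqref{claim} holds for large $R$.

By \eqref{virial} and \eqref{claim},
\[
\frac d{dt}M_R(u)\le-\frac\alpha2\dd(t)<0.
\]
Thus the nonnegative function $\int\varphi_R|u|^2$ is strictly concave, and it cannot be defined on all of $\R$. If $T_+=\infty$, its derivative $2M_R(u)$ must be nonnegative. Then \eqref{M} gives
\[
\frac\alpha2\int_t^\infty\dd(s)\,ds\le M_R(u(t))\lesssim R^2\dd(t),
\]
and Lemma \ref{L:conv}(b) applies.
\end{proof}

\section{Uniqueness and the classification result}\label{s8}

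\subsection{Uniqueness}

\begin{lemma}\label{L:uniq}
Let $u$ be a solution with $\|u(t)-W\|\lesssim e^{-ct}$ for large $t$, where $c>0$. Then $u=W$, or $u$ is a time translate of $W^+$ or $W^-$.
\end{lemma}

\begin{proof}
By \eqref{Wpm}, we can choose $\kappa\in(\mu,1)$ so close to $1$ that $\|w(t)-W\|\lesssim\kappa^{t/\tau}$ for each $w\in\{u,W^+,W^-\}$. For all large $t$, the sequence $(w(t+n\tau)-W)_{n\ge0}$ is then an orbit in the ball of Lemma \ref{L:LP}. Its parameter $a_w(t)$ is continuous in $t$ and tends to zero.

If $a_u(t)=0$ for some large $t$, then $u=W$ by Lemma \ref{L:LP}(b). Otherwise $a_u$ has a constant sign for large $t$. By Lemma \ref{L:LP}(b), $a_w$ has the same sign for one $w\in\{W^+,W^-\}$. The intermediate value theorem gives large times $t,t'$ with $a_u(t)=a_w(t')$. Lemma \ref{L:LP}(b) then yields $u(t)=w(t')$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
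After Section \ref{s3}, only the statements on negative times remain.

Suppose that $W^-$ has infinite $Z$ norm backward in time. By Proposition \ref{P:sub}, it is global and converges to a ground state as $t\to-\infty$. Its trajectory is then precompact in $\dot H^1$, so \eqref{mono} holds on all of $\R$ for one large $R$. Hence $M_R(W^-(t))$ is strictly increasing. But by \eqref{M} it tends to zero as $t\to\pm\infty$. This contradiction shows that the backward norm is finite, so $W^-$ is global and scatters as $t\to-\infty$.

By \eqref{Wpm}, Lemma \ref{L:conv}(a) and \eqref{interp}, we have $W^+(0)-W\in L^2$. If $d=5$, then $W\in L^2$, and so $W^+(0)\in H^1$. Proposition \ref{P:super} shows that $I^+\ne\R$, that is, $W^+$ blows up in finite negative time.\qed

\subsection{Proof of Theorem \ref{T2}}
Part (b) is the case of equality in \eqref{sharp}.

In case (a), if $\|u\|_Z<\infty$, then $u$ scatters in both directions. Otherwise, after a time reversal if necessary, Proposition \ref{P:sub} applies. In case (c), if $I$ is unbounded, then after a time reversal if necessary $T_+=\infty$, and Proposition \ref{P:super} applies.

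In both situations $u$ converges exponentially to a ground state, which we may take to be $W$ after a phase rotation and a rescaling. By Lemma \ref{L:uniq} and the sign of $\|u\|^2-G$, the solution $u$ is a time translate of $W^-$ in case (a), and of $W^+$ in case (c).\qed

\end{document}
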